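\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\proof{\noindent{Proof.}\hspace{7pt}}
\def\endofproof{\hfill $\Box$\medskip}
\def\id{\mathrm{id}}
\def\B{\mathbf{B}}
\def\INN{\mathrm{INN}_0}
\def\Hom{\mathrm{Hom}}
\def\Lie{\mathrm{Lie}}
\def\del{\partial}

\begin{document}

\title{The inner automorphism $(n+1)$-group of a weak Lie $n$-group, and when it is strict}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roberts and Schreiber showed that the universal bundle of a strict 2-group is a contractible Gray 3-group, and Roberts extended this to simplicial groups. We remove the strictness hypothesis. Every finite-dimensional Lie $n$-group $G$, $1\le n\le\infty$, is a closed subgroup of a contractible finite-dimensional Lie $(n+1)$-group $\INN(G)$ whose underlying groupoid is the total space of the universal bundle
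$$
 G\longrightarrow \INN(G)\longrightarrow \B G\,.
$$
It is the mapping cone of the identity, and it integrates the Weil algebra. We then determine exactly when $G\subset\INN(G)$ can be made an inclusion of strict higher groups. For discrete $G$ this is possible if and only if the Hurewicz map $\pi_k\B G\to H_k\B G$ is injective for $k=2$ and split injective for $k\geq3$. We also prove the corresponding criterion for Lie $n$-groups.
\end{abstract}

\tableofcontents

\section{Introduction}

A higher group $G$ has a classifying object $\B G$, which carries a universal principal bundle. One would like the total space of this bundle to be a higher group containing $G$. The infinitesimal version of this is always true. Each Lie $n$-algebra lies in its inner derivation Lie $(n+1)$-algebra, whose Chevalley--Eilenberg algebra is the Weil algebra and in which non-flat connections take their values \cite{SSS}.

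Since the total space is contractible, there is nothing to ask up to homotopy. The problem concerns models. Can the group structure be put on the usual finite-dimensional total space, and how strict can it be? We answer both questions for all $n$.

\paragraph{The statement for strict and semistrict groups.}
For an ordinary group the answer goes back to Segal \cite{Segal}: the total space is the codiscrete groupoid on the group, a strict 2-group. For a strict 2-group $G$, Roberts and Schreiber \cite{RS} constructed a contractible 3-group $\INN(G)$ and an exact sequence $G\to\INN(G)\to\B G$. They identified $\INN(G)$ with the mapping cone of the identity of $G$. Their 3-group is a Gray group, so its interchange law holds only up to isomorphism.

Roberts \cite{Roberts} then put a group structure on the universal bundle $W\Gamma$ of any simplicial group $\Gamma$ in a category with finite products. This is the closest earlier result that we know. It applies to all higher groups once they are replaced by simplicial sheaves of groups \cite{NSS2}. Such a replacement need not consist of manifolds, however. The string 2-group, for example, has a finite-dimensional weak model \cite{SP} but no model by a finite-dimensional simplicial Lie group.

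\paragraph{The statement for weak groups.}
The formula used by Roberts makes sense for any simplicial object, and defines the right adjoint $R$ of d\'ecalage. Roberts applies it to the group. We apply it to the classifying object, setting
$$
 \B\,\INN(G):=R(\B G)\,.
$$
No multiplication map is then needed, and the results of \cite{RS} extend to all Lie $n$-groups with short proofs. The name is kept because the construction agrees with the earlier ones where those are defined. For weak $G$ we do not assert that $\INN(G)$ acts on $\B G$ by strict automorphisms.

\paragraph{The formulation in terms of crossed complexes.}
Segal's 2-group is strict, while the 3-group of \cite{RS} is not. One may ask whether a better construction, or a better model of $G$, would avoid this loss. In general it would not, and we identify the complete obstruction. For discrete 2-groups it is the kernel of the Hurewicz map of $\B G$ in degree 2. The criterion for general $n$ resembles Moore's classical characterization of products of Eilenberg--Mac~Lane spaces by split Hurewicz maps. Here, though, there is no condition in degree 1, and no splitting is required in degree 2.

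Two ingredients of this part have precedents. Crossed modules equivalent to one with trivial action were studied, for locally compact groups, by Buss and Meyer \cite[\S3]{BM}. The span of crossed complexes in proposition \ref{span} is modelled on the butterflies of Aldrovandi and Noohi \cite{AN}.

\paragraph{Plan of the article.}
\begin{itemize}
\item Part \ref{conventions} fixes our models of $n$-groups and lists the standard facts that we use.
\item Part \ref{results} summarizes the results.
\item Part \ref{construction} defines $\INN(G)$ and compares it with the earlier constructions.
\item Part \ref{properties} proves contractibility, the exact sequence and the mapping cone description.
\item Part \ref{strict} proves the strictness criterion, and part \ref{examples} illustrates it.
\end{itemize}

\section{$n$-Groups in terms of manifolds and of groups}
\label{conventions}

Manifolds are finite-dimensional, Hausdorff and second countable. By the \emph{discrete case} we mean the theory in which manifolds are replaced by arbitrary sets, surjective submersions by surjections, and Lie groups by groups. Everything below, except for the statements about Lie algebras and the string 2-group, holds in the discrete case with the same proofs.

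\subsection{Conventions for Lie $n$-groups}
\label{lie}

For a simplicial manifold $X$ and a finite simplicial set $S$, let $X(S)$ be the sheaf $U\mapsto\Hom(U\times S,X)$ on manifolds.

\begin{definition}[\cite{Henriques}]
A {\bf Lie $n$-group} $G$, $1\le n\le\infty$, is given by a simplicial manifold $X=\B G$ with $X_0=*$ whose horn maps
$$
 \lambda^k_j:X_k\to X(\Lambda^k_j),\qquad k\geq1,\quad 0\le j\le k,
$$
are surjective submersions, and diffeomorphisms for $k>n$. Homomorphisms are smooth simplicial maps.
\end{definition}
The conditions in degrees below $k$ imply that $X(\Lambda^k_j)$ is a manifold \cite[Corollary 2.5]{Henriques}. The face maps of a Lie $n$-group are surjective submersions \cite[\S2]{Henriques}. We write $*$ also for all degeneracies of the vertex.

The \emph{d\'ecalage} $TX$ has $(TX)_k=X_{k+1}$, with faces $d_{i+1}$ and degeneracies $s_{i+1}$. The omitted face is a simplicial map $p=d_0:TX\to X$. Its relative horn map for $\Lambda^k_j\subset\Delta^k$ is $\lambda^{k+1}_{j+1}$, so $p$ is a Kan fibration. Its fibre
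$$
 (\Omega X)_k=\{x\in X_{k+1}\mid d_0x=*\}
$$
is the \emph{underlying Lie $(n-1)$-groupoid} of $G$. The sequence
\begin{equation}\label{universal}
 \Omega X\longrightarrow TX\stackrel{p}{\longrightarrow}X
\end{equation}
is the \emph{universal $G$-bundle}; see \cite{NSS2,Li}. It is exact in the sense of \cite{RS}: the second map is onto, and the first is the inclusion of the preimage of the identities. For a simplicial Lie group $\Gamma$ and $X=\overline W\Gamma$ it is $\Gamma\to W\Gamma\to\overline W\Gamma$.

\subsection{Equivalences and fibre sequences}

We regard $X=\B G$ as a pointed object of the $\infty$-topos of simplicial sheaves on manifolds with stalkwise weak equivalences. The words \emph{equivalent} and \emph{fibre sequence} refer to this $\infty$-topos, which in the discrete case is ordinary homotopy theory. The homotopy groups $\pi_kX$ are sheaves, and $G$ is \emph{contractible} if they all vanish. For an abelian Lie group $A$ and $k\geq2$, we write $H^k(X,A)$ for the group of pointed homotopy classes of maps $X\to K(A,k)$. Each class induces a homomorphism $\pi_kX\to A$.

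A surjective homomorphism of Lie groups has local sections, so it is an epimorphism of sheaves. A sheaf of groups which is an extension of a Lie group by a Lie group is itself a Lie group, being a principal bundle over the quotient. We also need the following standard fact.

\begin{lemma}\label{gerbes}
Let $K$ be a Lie group and let $B$ be pointed and simply connected. A fibre sequence $\B K\to Y\to B$ is determined up to equivalence by its connecting homomorphism $\pi_2B\to K$, whose image is central.
\end{lemma}
\proof
Such sequences are classified by pointed maps $B\to\B\mathrm{Aut}(\B K)$ \cite[\S4]{NSS1}. The target is 2-truncated, and its $\pi_2$ is the centre $Z(K)$. The connecting homomorphism is the induced map $\pi_2B\to Z(K)\subset K$. As $B$ is simply connected, the classifying map amounts to a pointed map $K(\pi_2B,2)\to K(Z(K),2)$. This is determined by its effect on $\pi_2$ \cite[7.2.2.12]{Lurie}.
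\endofproof

\subsection{Strict $n$-groups and crossed complexes}
\label{crossed}

Strict one-object $n$-groupoids are equivalent to reduced crossed complexes of length $n$ \cite{BHS}, and we use the latter as our definition.

\begin{definition}
A {\bf strict Lie $n$-group} is a complex of Lie groups
$$
 C=(\cdots\stackrel\del\to C_3\stackrel\del\to C_2\stackrel\del\to C_1),\qquad C_k=1\ \mbox{ for }k>n,
$$
with smooth actions of $C_1$ by automorphisms, the action on $C_1$ being conjugation. We require that $\del$ is equivariant, that ${}^{\del h}h'=hh'h^{-1}$ in $C_2$, and that for $k\geq3$ the group $C_k$ is abelian and $\del C_2$ acts trivially on it.
\end{definition}
A \emph{closed strict subgroup} is a crossed subcomplex consisting of closed subgroups. We say that $C$ has \emph{trivial actions} if $C_1$ acts trivially on $C_k$ for all $k\geq2$. In that case $C_2$ is abelian and $\del C_2$ is central.

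The nerve $NC$ is a Lie $n$-group. We use the following properties, which are the results of \cite{BH,BHS} applied to stalks. The homotopy sheaves of $NC$ are the homology sheaves of $C$. A degreewise surjection of crossed complexes and its kernel give a fibre sequence of nerves. For $n=2$, the crossed module $\pi_2(NC,\B C_1)\to\pi_1\B C_1$ is $C$ itself.

A $k$-simplex of $NC$ assigns a label $c(\sigma)\in C_m$ to each $m$-simplex $\sigma$ of $\Delta^k$, $m\geq1$. Degenerate simplices have trivial labels, and the labels satisfy the homotopy addition formulas. For trivial actions these read
\begin{equation}\label{hal}
 \del c(ijl)=c(ij)\,c(jl)\,c(il)^{-1},\qquad
 \del c(\sigma)=\delta c(\sigma)\quad(\dim\sigma\geq3),
\end{equation}
where $\delta c(\sigma)=\sum_r(-1)^rc(d_r\sigma)$.

\paragraph{Example.}
Let $I_m(L)$ be the complex $\id:L\to L$ in degrees $m+1$ and $m$. For $m=1$ the Lie group $L$ is arbitrary and acts by conjugation; for $m\geq2$ it is abelian. Then $I_m(L)$ is contractible. A $k$-simplex of its nerve is an arbitrary labelling of the nondegenerate $m$-simplices of $\Delta^k$ by $L$. If $m=1$, or if $C_1$ acts trivially on $C_m$, there is a morphism
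$$
 \iota_m:C\to I_m(C_m)
$$
which is the identity in degree $m$ and $\del$ in degree $m+1$. On nerves it retains the labels of degree $m$.

\subsection{Mapping cones}

The \emph{Moore complex} of a Lie $n$-group consists of the pointed manifolds
$$
 M_k=\{x\in X_k\mid d_ix=*\mbox{ for all }i\geq1\},\qquad \del=d_0\,.
$$
For a complex $M$ of pointed manifolds with $M_0=*$, define the \emph{mapping cone of the identity}, together with the inclusion of $M$, by
\begin{equation}\label{cone}
 \mathrm{Cone}(M)_k=M_k\times M_{k-1},\qquad \del(a,b)=(b,*),\qquad a\mapsto(a,\del a)\,.
\end{equation}
These coordinates require no group law. For abelian groups, the substitution $b=\del a+c$ gives the familiar differential $(a,c)\mapsto(\del a+c,-\del c)$. For a crossed module, the substitution $b=\del(a)c$ in degree 2 and inversion in degree 3 give the complex of pointed manifolds underlying the cone in \cite{RS}.

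\section{Main results}
\label{results}

\subsection{The sequence $G\to\INN(G)\to\B G$ for weak $G$}

To every Lie $n$-group $G$ we assign, functorially, a Lie $(n+1)$-group $\INN(G)$ containing $G$ as a closed subgroup. Theorems \ref{thm:sequence} and \ref{thm:cone} show that
\begin{itemize}
\item $\INN(G)$ is contractible, by a globally defined smooth homotopy;
\item its underlying groupoid is equal to the total space of the universal $G$-bundle;
\item its Moore complex is the mapping cone of the identity, and its Chevalley--Eilenberg algebra is the Weil algebra of $G$.
\end{itemize}
The number $n+1$ cannot be lowered when $\pi_n\B G\neq0$.

\subsection{The strictness criterion}

Theorem \ref{thm:strict} shows that the following are equivalent, for every Lie $n$-group $G$:
\begin{itemize}
\item some model of $G$ is a closed strict subgroup of some contractible strict Lie $\infty$-group;
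\item for some model of $G$, the inclusion $G\subset\INN(G)$ itself is strict;
\item $\B G$ fibres over the nerve of a complex of abelian Lie groups in degrees $\geq2$, with fibre $\B K$ for an ordinary Lie group $K$.
\end{itemize}
When the $\pi_k\B G$ are Lie groups, this becomes a cohomological condition. In the discrete case it says that the Hurewicz map is injective in degree 2 and split injective in all higher degrees. Theorem \ref{thm:subgroups} answers the same question for a given strict $n$-group, with no change of model allowed.

\section{The $(n+1)$-group $\INN(G)$}
\label{construction}

\subsection{The right adjoint of d\'ecalage}

Let $X$ be a simplicial object in a category with finite products. Put
$$
 (RX)_k=X_k\times X_{k-1}\times\cdots\times X_0\,.
$$
In an element $x=(x_0,\dots,x_k)$ we regard $x_i\in X_{k-i}$ as a simplex with vertex set $[i,k]=\{i,\dots,k\}$. A monotone map $\alpha:[m]\to[k]$ restricts to maps $\alpha_j:[j,m]\to[\alpha(j),k]$, and we set
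\begin{equation}\label{operators}
 (\alpha^*x)_j=\alpha_j^*\,x_{\alpha(j)}\,.
\end{equation}
Since $(\alpha\beta)_l=\alpha_{\beta(l)}\beta_l$, this defines a simplicial object. Explicitly,
\begin{align*}
 d_ix&=(d_ix_0,\dots,d_1x_{i-1},x_{i+1},\dots,x_k),\\
 s_ix&=(s_ix_0,\dots,s_0x_i,x_i,x_{i+1},\dots,x_k),
\end{align*}
which are the formulas of \cite{Roberts}. Restricting a simplex to its faces $[i,k]$ gives a simplicial map
$$
 \eta:X\to RX,\qquad \eta(x)=(x,d_0x,\dots,d_0^kx)\,.
$$

\begin{proposition}\label{adjoint}
There is a natural bijection $\Hom(TY,X)\cong\Hom(Y,RX)$, which sends $f$ to the map $\hat f$ with $\hat f(y)_i=f(s_0d_0^iy)$. In particular $\hat p=\eta$.
\end{proposition}
\proof
Both $(\alpha^*\hat fy)_j$ and $(\hat f\alpha^*y)_j$ are the value of $f$ on the simplex of $y$ with vertices $\alpha(j),\alpha(j),\alpha(j+1),\dots,\alpha(m)$. So $\hat f$ is simplicial. Given $\phi:Y\to RX$, put $\check\phi(y)=d_0(\phi(y)_0)$. This is a simplicial map $TY\to X$ by (\ref{operators}), because the operators of $TY$ fix the vertex $0$. The two constructions are inverse, since
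$$
 d_0f(s_0y)=f(d_1s_0y)=f(y),\qquad
 d_0\big((s_0d_0^i\phi y)_0\big)=d_0s_0(\phi(y)_i)=\phi(y)_i\,.
$$
Finally, $\hat p(x)_i=d_0s_0d_0^ix=d_0^ix$.
\endofproof

\begin{definition}[$\INN(G)$]
For a Lie $n$-group $G$ we put $\B\,\INN(G):=R(\B G)$, with $\eta$ as the map from $G$ to $\INN(G)$.
\end{definition}
Proposition \ref{kan} will show that this is a Lie $(n+1)$-group.

\subsection{Relation to simplicial groups}

Let $\Gamma$ be a simplicial Lie group. Then $E=R\Gamma$ is one as well, under componentwise multiplication. Recall that
$$
 (W\Gamma)_k=(\overline W\Gamma)_{k+1}=\Gamma_k\times\cdots\times\Gamma_0\,,
$$
that $d_0$ of $\overline W\Gamma$ drops the first entry, and that $s_0$ inserts $1$ in front. Roberts \cite{Roberts} obtains his group structure from the natural simplicial isomorphism
$$
 \Phi:W\Gamma\to R\Gamma,\qquad \Phi(g)_0=g_0,\quad \Phi(g)_i=d_0(\Phi(g)_{i-1})\,g_i\,,
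$$
where $g_i\in\Gamma_{k-i}$. He also shows that $\mu(x)_i=(x_i)_0$ defines a simplicial homomorphism $\mu:RR\Gamma\to R\Gamma$ with $\mu\circ\eta=\mu\circ R\eta=\id$.

\begin{proposition}
There is an isomorphism $\overline W(R\Gamma)\cong R(\overline W\Gamma)$ compatible with the inclusions of $\overline W\Gamma$.
\end{proposition}
\proof
Put $\rho=\Phi^{-1}\mu\Phi:WE\to W\Gamma$ and $f=p\rho:T\overline WE\to\overline W\Gamma$. We show that $\hat f$ is an isomorphism. Both $\Phi$ and $\mu$ commute with inserting $1$ in front, so $f(s_0y)=\rho(y)$ for $y\in(\overline WE)_k=(WE)_{k-1}$. Write $y=(e,y')$ with $e\in E_{k-1}$ and $y'=d_0y$. The recursion for $\Phi$ gives $\Phi(e,y')=\eta(e)\,\Phi(1,y')$. Hence
$$
 \hat f(e,y')=\big(\Phi^{-1}(e\cdot\mu\Phi(1,y')),\ \hat f(y')\big)\,,
$$
which is a diffeomorphism by induction on $k$. Moreover $\rho\circ W\eta=\id$. So $\hat f\circ\overline W\eta$ is adjoint to $p$, and therefore equals $\eta$.
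\endofproof

\paragraph{Remark.}
Let $\Gamma$ be the nerve of the underlying groupoid of a strict 2-group $C_2\to C_1$. The kernel of $d_0$ in $(R\Gamma)_1$ is the group of arrows $C_1\ltimes C_2$, and $d_1$ is an endpoint map to $C_1$. This precrossed module determines the associated contractible 2-crossed module: the top group is the kernel, and the Peiffer lifting is the Peiffer commutator. So in this case we recover the 3-group of \cite{RS}.

\section{Properties of $\INN(G)$}
\label{properties}

In this part $G$ is a Lie $n$-group, $X=\B G$ and $Y=RX$.

\subsection{Horn filling}

\begin{proposition}\label{boundary}
For $k\geq1$ we have $Y(\del\Delta^k)\cong X(\Lambda^k_0)\times Y_{k-1}$, and the boundary map $Y_k\to Y(\del\Delta^k)$ is
$$
 \lambda^k_0\times\id:X_k\times Y_{k-1}\to X(\Lambda^k_0)\times Y_{k-1}\,.
$$
Hence it is a surjective submersion, and a diffeomorphism for $k>n$.
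\end{proposition}
\proof
Proposition \ref{adjoint} gives $Y(S)=X(TS)$. An $m$-simplex of $T\Delta^k$ is a sequence $i\le v_0\le\dots\le v_m$ in $[k]$, and the simplicial operators do not change $i$. Thus
$$
 T\Delta^k=\coprod_{i=0}^k\Delta^{[i,k]}\,.
$$
The sequence lies in $T\del\Delta^k$ exactly when it misses a vertex of $[k]$. For $i\geq1$ it always misses $0$. For $i=0$ the $v$'s must miss one of $1,\dots,k$, which says that they form a simplex of $\Lambda^k_0$. So $T\del\Delta^k=\Lambda^k_0\sqcup\coprod_{i\geq1}\Delta^{[i,k]}$.
\endofproof

\begin{proposition}\label{kan}
$\INN(G)$ is a Lie $(n+1)$-group.
\end{proposition}
\proof
We have $Y_0=*$. Suppose the horn conditions hold in degrees below $k$, so that $Y(\Lambda^k_j)$ is a manifold. The horn map factors as
$$
 Y_k\to Y(\del\Delta^k)=Y(\Lambda^k_j)\times_{Y(\del\Delta^{k-1})}Y_{k-1}\to Y(\Lambda^k_j)\,.
$$
The first map is the boundary map in degree $k$. The second is a pullback of the boundary map in degree $k-1$, which for $k=1$ is the identity of a point. By proposition \ref{boundary} both are surjective submersions, and both are diffeomorphisms if $k>n+1$.
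\endofproof

\subsection{Contractibility}

\begin{proposition}\label{contraction}
There is a smooth pointed simplicial homotopy $Y\times\Delta^1\to Y$ from the constant map to the identity.
\end{proposition}
\proof
For $x\in Y_k$ and $\tau:[k]\to[1]$, let $h(x,\tau)_i$ be $x_i$ if $\tau(i)=1$ and $*$ if $\tau(i)=0$. By (\ref{operators}), the $j$-th components of $\alpha^*h(x,\tau)$ and of $h(\alpha^*x,\tau\alpha)$ are both $\alpha_j^*x_{\alpha(j)}$ if $\tau\alpha(j)=1$, and both $*$ otherwise. So $h$ is simplicial.
\endofproof

\subsection{The universal bundle}

\begin{theorem}\label{thm:sequence}
Let $G$ be a Lie $n$-group, $1\le n\le\infty$. Then $\eta$ embeds $G$ as a closed subgroup in the smoothly contractible Lie $(n+1)$-group $\INN(G)$. On underlying groupoids, $\eta$ is the first map of an exact sequence
$$
 G\longrightarrow\INN(G)\longrightarrow\B G\,,
$$
which is the universal bundle {\rm(\ref{universal})}. If $n<\infty$ and $\pi_n\B G\neq0$, then no contractible Lie $n$-group contains $G$.
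\end{theorem}
\proof
In each degree $\eta$ is the graph of a smooth map, hence a closed embedding. Together with propositions \ref{kan} and \ref{contraction}, this gives the first claim.

Since $d_0$ on $Y$ drops the first component,
$$
 (\Omega Y)_k=\{(x,*,\dots,*)\mid x\in X_{k+1}\}\,.
$$
The operators $d_{i+1}$ and $s_{i+1}$ act on such an element through their action on $x$. Therefore $\Omega Y=TX$. For $x\in\Omega X$ we have $\eta(x)=(x,*,\dots,*)$, so $\Omega\eta$ is the inclusion of the fibre of $p$.

For the last claim, we note that in any Lie $n$-group $\pi_n$ is the sheaf of $n$-simplices with trivial boundary. Indeed, a homotopy between two such simplices $z,z'$ is locally an $(n+1)$-simplex with faces $z,z',*,\dots,*$. It has the same horn $\Lambda^{n+1}_1$ as $s_0z$, so it equals $s_0z$, and $z=z'$. An embedding of Lie $n$-groups is therefore injective on $\pi_n$.
\endofproof

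\subsection{The mapping cone and the Weil algebra}

Let $D=\mathbb R[-1]$ be the odd line, and let $P$ be the nerve of its pair groupoid, so that $P_k=D^{k+1}$. Following \v Severa \cite{Severa}, the Lie $n$-algebra of $G$ is the functor on graded manifolds
$$
 \Lie(G):S\mapsto\Hom(S\times P,\B G)\,.
$$
It is represented by a graded manifold \cite{LRWZ}. The translations of $D$ induce a differential $Q$ on its functions, which form the Chevalley--Eilenberg algebra. The Weil algebra is the algebra of functions on $T[1]\Lie(G)=\underline{\Hom}(D,\Lie(G))$, with differential $d+L_Q$. It is the Chevalley--Eilenberg algebra of the inner derivation Lie $(n+1)$-algebra of \cite{SSS}.

\begin{theorem}\label{thm:cone}
The Moore complex of $\INN(G)$ is the mapping cone of the identity on the Moore complex of $G$. The Chevalley--Eilenberg algebra of $\INN(G)$ is naturally isomorphic to the Weil algebra of $G$, and $\eta$ induces the canonical projection onto the Chevalley--Eilenberg algebra of $G$.
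\end{theorem}
\proof
Let $x\in Y_k$. The equation $d_1x=*$ says that $d_1x_0=*$ and $x_2=\dots=x_k=*$. Given this, $d_ix=*$ for $i\geq2$ says that $d_ix_0=*$ and $d_{i-1}x_1=*$. So the Moore complex of $Y$ consists of the pairs $(x_0,x_1)\in M_k\times M_{k-1}$. The formulas for $d_0$ and $\eta$ restrict to (\ref{cone}).

Next, $TP=D\times P$ with $D$ constant. Proposition \ref{adjoint}, applied to graded manifolds, gives
$$
 \Hom(S\times P,RX)=\Hom(S\times D\times P,X)\,.
$$
That is, $\Lie(\INN(G))=\underline{\Hom}(D,\Lie(G))$. A translation of $D$ acts on both factors of $D\times P$. Its action on the first factor generates $d$, and its action on the second generates $L_Q$. So the differential is $d+L_Q$. Since $\eta=\hat p$, composition with $\eta$ corresponds to composition with the projection $D\times P\to P$. This is the inclusion of the constant maps, that is, the zero section of $T[1]\Lie(G)$.
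\endofproof

\paragraph{Remark.}
For an ordinary Lie group, Jur\v co, S\"amann and Wolf \cite[\S4.6]{JSW} observed that maps out of $TP$ produce the cone of the identity on the Lie algebra. Cabrera and del Hoyo \cite{CdH} suggest a related description of the Weil algebra, by the pair groupoid of a simplicial manifold.

\section{Strict universal $n$-bundles}
\label{strict}

\subsection{Trivial actions}

If $C$ has trivial actions, the maps $\iota_m$ of \ref{crossed} combine to a closed embedding
$$
 \iota:C\to\prod_{m\geq1}I_m(C_m)=\mathrm{Cone}(C)\,.
$$
The target is a contractible strict Lie $(n+1)$-group with underlying complex (\ref{cone}).

\begin{proposition}\label{trivial}
If $C$ has trivial actions, there is an isomorphism
$$
 \Psi:R(NC)\to N\,\mathrm{Cone}(C)
$$
with $\Psi\eta=N\iota$.
\end{proposition}
\proof
We claim that a $k$-simplex $c$ of $NC$ is freely and smoothly determined by the labels $a(\sigma)=c(0\sigma)$, where $\sigma$ runs over the nondegenerate simplices of $\Delta^{[1,k]}$. The equations (\ref{hal}) for the simplices $0\sigma$ say that
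$$
 c(ij)=a(i)^{-1}\,\del a(ij)\,a(j),\qquad
 c(\sigma)=\del a(\sigma)+\delta a(\sigma)\quad(\dim\sigma\geq2)\,.
$$
This determines $c$. The remaining equations (\ref{hal}) then hold for every choice of $a$, because both sides equal $\del\delta a(\sigma)$. In dimension 2 this uses that $\del C_2$ is central.

A $k$-simplex of $N\,\mathrm{Cone}(C)$ is an arbitrary labelling of the nondegenerate $m$-simplices of $\Delta^k$ by $C_m$, for all $m\geq1$. Put
$$
 \Psi(x)(i_0\dots i_m)=x_{i_0}(i_0\dots i_m)\,.
$$
This map is simplicial by (\ref{operators}). It is a diffeomorphism in each degree, by the claim applied to each $x_i$. Finally $\Psi\eta(c)$ has the same labels as $c$.
\endofproof

\paragraph{Remark.}
The projection to $\B G$ has a strict counterpart as well. The maps $\mathrm{Cone}(C)_k\to C_{k-1}$ given by $(a,b)\mapsto(\del(a)^{-1}b)^{(-1)^k}$ are surjective homomorphisms. They commute with $\del$ and have kernel $\iota(C_k)$. As the actions are trivial, they define a strict functor from the underlying groupoid of $\mathrm{Cone}(C)$ to the one-object groupoid $C$. So for trivial actions the exact sequence of \cite{RS} exists for every $n$, with a strict $(n+1)$-group in the middle.

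\subsection{Subgroups of contractible strict groups}

Up to equivalence, there are no other examples.

\begin{proposition}\label{span}
A closed strict subgroup $C$ of a contractible strict Lie $\infty$-group $E$ is equivalent to a strict Lie $\infty$-group with trivial actions.
\end{proposition}
\proof
Contractibility gives $E_1=\del E_2$. Hence $E_1$ acts trivially on $E_k$ for $k\geq3$, and so $C_1$ acts trivially on $C_k$ for $k\geq3$. Consider the closed subgroups
$$
 A=\ker(\del:E_2\to E_1),\qquad L=\del^{-1}(C_1)
$$
of $E_2$. The identity $ghg^{-1}={}^{\del g}h$ shows that $A$ is central and that $C_2$ is normal in $L$. Also $\del C_3\subset C_2\cap A$. We form the diagram
$$
\begin{array}{cccccccc}
 C:&\cdots&\to&C_3&\to&C_2&\to&C_1\\
 &&&\|&&\uparrow&&\uparrow\\
 \widetilde C:&\cdots&\to&C_3&\to&C_2\times A&\to&L\\
 &&&\|&&\downarrow&&\downarrow\\
 C':&\cdots&\to&C_3&\to&A&\to&L/C_2\,.
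\end{array}
$$
The last two maps of $\widetilde C$ are $c\mapsto(\del c,\del c)$ and $(h,a)\mapsto ha^{-1}$. The group $L$ acts by conjugation in degree 2 and trivially above. The last two maps of $C'$ are $c\mapsto\del c$ and $a\mapsto a^{-1}C_2$, and $C'$ has trivial actions. Both rows are crossed complexes because $A$ is central. The group $L/C_2$ is a Lie group because $C_2$ is closed.

The vertical maps are the projections and $\del:L\to C_1$. They are degreewise surjective morphisms of crossed complexes. Their kernels are isomorphic to $I_1(A)$ and $I_1(C_2)$, so both morphisms are equivalences.
\endofproof

\begin{lemma}\label{truncate}
If a Lie $n$-group $G$ is equivalent to a strict Lie $\infty$-group $C$ with trivial actions, it is equivalent to a strict Lie $n$-group with trivial actions.
\end{lemma}
\proof
Assume $n<\infty$, put $X=\B G$, and let $Z_n\subset C_n$ be the group of cycles, with $Z_1=C_1$. By the proof of theorem \ref{thm:sequence}, $\pi_nX$ is a subsheaf of $X_n$. The composite $Z_n\to\pi_nX\subset X_n$ is then a smooth map of manifolds. The sheaf of boundaries $B_n$ is its fibre over $*$, so $B_n$ is a closed subgroup. Replace $C_n$ by the Lie group $C_n/B_n$ and delete the higher terms. This does not change the homology sheaves, which vanish above degree $n$.
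\endofproof

\subsection{The Hurewicz criterion}

\begin{theorem}\label{thm:strict}
Let $G$ be a Lie $n$-group, $1\le n\le\infty$, and let $X=\B G$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is equivalent to a closed strict subgroup of a contractible strict Lie $\infty$-group.
\item[(b)] $G$ is equivalent to a strict Lie $n$-group $G'$ for which $G'\to\INN(G')$ is isomorphic to the nerve of a closed embedding of strict Lie $(n+1)$-groups.
\item[(c)] $G$ is equivalent to a strict Lie $n$-group with trivial actions.
\item[(d)] There is a fibre sequence $\B K\to X\to NA$, where $K$ is a Lie group and $A$ is a complex of abelian Lie groups in degrees $\geq2$.
\end{enumerate}
If all the sheaves $\pi_kX$ are Lie groups, these are also equivalent to:
\begin{enumerate}
\item[(e)] For some abelian Lie group $A_2$, a class in $H^2(X,A_2)$ induces a closed embedding $\pi_2X\to A_2$. For each $k\geq3$, a class in $H^k(X,\pi_kX)$ induces the identity of $\pi_kX$.
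\end{enumerate}
In the discrete case they are equivalent to:
\begin{enumerate}
\item[(f)] The Hurewicz map $\pi_kX\to H_k(X,\mathbb Z)$ is injective for $k=2$ and split injective for all $k\geq3$.
\end{enumerate}
\end{theorem}
\proof
Proposition \ref{trivial} gives (c)$\Rightarrow$(b), and proposition \ref{contraction} gives (b)$\Rightarrow$(a). Proposition \ref{span} and lemma \ref{truncate} give (a)$\Rightarrow$(c).

\smallskip
(c)$\Rightarrow$(d). Let $C$ have trivial actions, and obtain $A$ from $C$ by replacing $C_1$ with the trivial group. The projection $C\to A$ is equivariant because the actions are trivial. Its kernel is $C_1$ in degree 1. So we have a fibre sequence
\begin{equation}\label{fibre}
 \B C_1\to NC\to NA\,.
\end{equation}
Its connecting homomorphism $C_2/\del C_3\to C_1$ is induced by $\del$, if we fix the sign convention accordingly.

\smallskip
(d)$\Rightarrow$(c). Compose $A_2\to\pi_2NA$ with the connecting homomorphism. This gives a homomorphism of sheaves $A_2\to K$, hence a smooth homomorphism. It has central image and kills $\del A_3$. Thus
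$$
 C=(\cdots\to A_3\to A_2\to K)
$$
is a strict Lie $\infty$-group with trivial actions. The given fibre sequence and the sequence (\ref{fibre}) have the same base, fibre and connecting homomorphism. Lemma \ref{gerbes} gives $X\simeq NC$, and lemma \ref{truncate} applies.

\smallskip
For the next two steps, note that $NA\simeq\prod_kK(A_k,k)$ when $A$ has zero differential. This remains true for infinitely many factors. Indeed, $\mathbb R^d$ has no higher sheaf cohomology with coefficients in an abelian Lie group, so the comparison map is an equivalence on sections over every $\mathbb R^d$.

\smallskip
(e)$\Rightarrow$(d). Put $A_k=\pi_kX$ for $k\geq3$, and give $A$ the zero differential. The classes in (e) define a map $X\to NA$. It is injective on $\pi_2$ and bijective on all higher homotopy sheaves. By the long exact sequence its fibre is $\B K$, for a sheaf of groups $K$ in an extension
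$$
 1\to A_2/\pi_2X\to K\to\pi_1X\to1\,.
$$
Both ends are Lie groups, so $K$ is a Lie group.

\smallskip
(d)$\Rightarrow$(e). The long exact sequence gives $\pi_kX\cong H_k(A)$ for $k\geq3$, and an exact sequence
$$
 1\to\pi_2X\to H_2(A)\to K\to\pi_1X\to1\,.
$$
The kernel of $K\to\pi_1X$ is a Lie group. Hence $H_2(A)$ is a Lie group containing $\pi_2X$ as a closed subgroup. So all the homology sheaves of $A$ are Lie groups, and lemma \ref{formal} in the appendix gives $NA\simeq\prod_kK(H_k(A),k)$. The components of $X\to NA$ are the required classes.

\smallskip
(e)$\Leftrightarrow$(f). In the discrete case, the universal coefficient map
$$
 H^k(X,B)\to\Hom(H_k(X,\mathbb Z),B)
$$
is onto for every abelian group $B$. So the homomorphisms $\pi_kX\to B$ induced by cohomology classes are exactly those which factor through the Hurewicz map. The identity of $\pi_kX$ factors in this way if and only if the Hurewicz map is split injective. Some injective homomorphism factors in this way if and only if the Hurewicz map is injective.
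\endofproof

\subsection{Embedding a given strict $n$-group}

\begin{theorem}\label{thm:subgroups}
Let $C$ be a strict Lie $n$-group, $2\le n\le\infty$. Then $C$ is a closed strict subgroup of a contractible strict Lie $\infty$-group if and only if
\begin{itemize}
\item $C_1$ acts trivially on $C_k$ for all $k\geq3$, and
\item the 2-group $C_2\to C_1$ satisfies the conditions of theorem \ref{thm:strict}.
\end{itemize}
In that case the ambient group can be taken to be a strict Lie $(n+1)$-group with the same group of objects $C_1$.
\end{theorem}
\proof
Suppose $C\subset E$ with $E$ contractible. The first condition was shown in the proof of proposition \ref{span}. The second holds because $C_2\to C_1$ is a closed strict subgroup of the contractible 3-group $\ker\del\to E_2\to E_1$.

Conversely, let $X$ be the nerve of $C_2\to C_1$. By (c), $X$ is equivalent to the nerve of a crossed module $A\to K$ with trivial action. So (\ref{fibre}) gives a fibre sequence $\B K\to X\to K(A,2)$. The homotopy pullback of $\B C_1\to X\leftarrow\B K$ is the fibre of a map $\B C_1\to K(A,2)$. It is therefore $\B L$, where $L$ is a central extension of $C_1$ by $A$, and in particular a Lie group. We have a homotopy pullback square
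$$
\begin{array}{ccc}
 \B L&\to&\B K\\
 \downarrow&&\downarrow\\
 \B C_1&\to&X\,.
\end{array}
$$
It induces a morphism of crossed modules
$$
 \big(\pi_2(\B K,\B L)\to L\big)\longrightarrow\big(C_2\to C_1\big)\,,
$$
which is an isomorphism in degree 2 because the rows have the same homotopy fibre. Since $\pi_2\B K=0$, the crossed module on the left is the inclusion of $\ker(L\to K)$. Thus $\del:C_2\to C_1$ lifts to an embedding of $C_2$ as a closed normal subgroup of $L$. Conjugation by an element of $L$ on this subgroup is the action of its image in $C_1$.

Let $E'=(A\to L\to C_1)$, where $C_1$ acts on $L$ by conjugation with lifts and acts trivially on $A$. This is a contractible strict Lie 3-group. We have just embedded $C_2\to C_1$ into it. The embedding takes $\del C_3$ into $A$, so it extends to a morphism $C\to E'$, given by $\del$ in degree 3. Together with the maps $\iota_m$ for $m\geq3$, this gives a closed embedding
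$$
 C\to E'\times\prod_{m\geq3}I_m(C_m)\,.
$$
The target is contractible, has length at most $n+1$, and equals $C_1$ in degree 1.
\endofproof

This settles when ``Gray'' can be replaced by ``strict'' in the setting of \cite{RS}.

\begin{corollary}\label{two}
Let $G$ be a discrete strict 2-group. Let $\pi_1,\pi_2$ be the homotopy groups of $\B G$, and let $\kappa\in H^3(\pi_1,\pi_2)$ be its Postnikov class. Then $G$ is a strict subgroup of a contractible strict 3-group if and only if $\pi_1$ acts trivially on $\pi_2$ and $\kappa$ evaluates to zero on $H_3(\pi_1,\mathbb Z)$.
\end{corollary}
\proof
By theorems \ref{thm:strict} and \ref{thm:subgroups}, the condition is that the Hurewicz map $\pi_2\to H_2(\B G,\mathbb Z)$ is injective. This map factors through the coinvariants $(\pi_2)_{\pi_1}$. The Serre spectral sequence of the Postnikov fibration gives an exact sequence
$$
 H_3(\pi_1,\mathbb Z)\to(\pi_2)_{\pi_1}\to H_2(\B G,\mathbb Z)\,.
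$$
When the action is trivial, the first map is evaluation of $\kappa$, up to sign.
\endofproof

\section{Examples}
\label{examples}

\paragraph{Example (a trivial action on $\pi_2$ is not sufficient).}
Take $\pi_1=\pi_2=\mathbb Z/2$ and $\kappa\neq0$. Then $\kappa$ is nonzero on $H_3(\mathbb Z/2,\mathbb Z)=\mathbb Z/2$. So no strict model of this 2-group lies in a contractible strict $\infty$-group. The failure of the interchange law in \cite{RS} is unavoidable for it.

\paragraph{Example (the Postnikov class need not vanish).}
Map $\mathbb Z/4$ onto the centre of the dihedral group of order 8, with trivial action. This crossed module satisfies (c). It has $\pi_1=(\mathbb Z/2)^2$ and $\pi_2=\mathbb Z/2$. Its Postnikov class is the Bockstein $x^2y+xy^2\neq0$ of the class $xy$ of the dihedral extension.

\paragraph{Example (the splitting is needed above degree 2).}
The 3-type of $\mathbb{RP}^3$ has $\pi_2=0$, and its Hurewicz map in degree 3 is multiplication by 2 on $\mathbb Z$. All its Hurewicz maps are injective, but (f) fails.

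\paragraph{Example (the string 2-group).}
Let $K$ be a compact, simple, simply connected Lie group. The string 2-group $G$ of $K$ is a Lie 2-group \cite{SP,Zhu} with $\pi_1\B G=K$, $\pi_2\B G=U(1)$ and nonzero Postnikov class.

A well-known argument shows that $\B G$ is not equivalent to $\overline W\Gamma$ for any simplicial Lie group $\Gamma$. The surjection $\Gamma_0\to K$ would split, by Levi's theorem and simple connectivity. Then $\B K\to\B\Gamma_0\to\overline W\Gamma$ would be a section of the Postnikov fibration. So \cite{Roberts} gives no finite-dimensional group structure on the universal string bundle, whereas theorem \ref{thm:sequence} makes that bundle a Lie 3-group. Its manifolds of 1- and 2-simplices are $X_1$ and $X_2\times X_1$, where $X=\B G$. By proposition \ref{boundary}, every higher boundary has a unique filler.

More generally, let $G$ be any Lie 2-group such that $\pi_1\B G$ is a Lie group $K$ and $\pi_2\B G=U(1)$. A closed circle in an abelian Lie group is a direct factor. So (e) holds exactly when $\B G\simeq\B K\times K(U(1),2)$.

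\appendix

\section{Complexes of abelian Lie groups}

The usual proof that a complex of abelian groups is quasi-isomorphic to its homology adapts to Lie groups.

\begin{lemma}\label{formal}
Let $A$ be a complex of abelian Lie groups in degrees $\geq2$ whose homology sheaves $H_k$ are Lie groups. Then $A$ is connected by quasi-isomorphisms to the complex $(H_k)$ with zero differential.
\end{lemma}
\proof
Let $\mathfrak h_k$ be the Lie algebra of $H_k$, and let $F_k$ be the free abelian group on a set of representatives of its components. Using the exponential map, we get a surjective homomorphism
$$
 P_k=\mathfrak h_k\times F_k\to H_k
$$
which is a local diffeomorphism. Its kernel $P_k'$ is discrete. It is also free abelian, being an extension of a subgroup of $F_k$ by a discrete subgroup of $\mathfrak h_k$.

Let $Z_k\subset A_k$ be the group of cycles. Then $Z_k\to H_k$ is a surjective homomorphism of Lie groups. We lift $P_k\to H_k$ to $Z_k$, using a linear splitting of the Lie algebras and lifts of a basis of $F_k$. The lift sends each element of $P'_k$ to a boundary. As $P'_k$ is discrete and free, the map $P'_k\to Z_k$ lifts further to $A_{k+1}$.

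Place $P'_k\to P_k$ in degrees $k+1$ and $k$, and take the direct sum over $k$. The resulting complex maps both to $A$ and to $(H_k)$. Both maps induce the identity on homology sheaves.
\endofproof

\end{document}
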